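\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmi}{Theorem}
\newtheorem{propi}{Proposition}
\newtheorem{cori}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remi}{Remark}
\newtheorem*{defni}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\BB}{\mathbb B}
\newcommand{\bb}{\mathbf b}
\newcommand{\pr}{{\boldsymbol\Delta}}
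\newcommand{\crys}{\mathrm{crys}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\DD}{\mathbb D_{\mathrm{crys}}}
\newcommand{\Tet}{T_{\mathrm{\acute et}}}
\newcommand{\RX}{\mathrm R_{\mathfrak X}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\GV}{G\text{-}\mathbf{Vect}}
\newcommand{\GLoc}{G\text{-}\mathbf{Loc}}
\newcommand{\GMF}{G\text{-}\mathbf{MF}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}

\title{The Fontaine--Laffaille range of a reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a smooth formal scheme over the Witt vectors of a perfect field, Imai, Kato and Youcis identify prismatic $F$-gauges, prismatic $F$-crystals, crystalline $\Z_p$-local systems and Fontaine--Laffaille modules with weights in $[0,p-2]$. We prove these equivalences for every prime $p$ and every reductive structure group over $\Z_p$, under an explicit inequality on the Hodge cocharacter that allows weights far larger than $p$. For coefficients in $W(\mathbb F_{p^f})$ the weights may reach $p^f-2$, and we determine exactly the intervals of labelled weights for which the equivalences hold. For $p\geqslant5$ our range is optimal for every reductive group.
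\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a prime $p$, a perfect field $k$ of characteristic $p$, and a smooth formal scheme $\fX$ over $W=W(k)$. A crystalline $\Z_p$-local system on the generic fiber $\fX_\eta$ has three kinds of candidate model over $\fX$: filtered $F$-crystals, prismatic $F$-crystals and prismatic $F$-gauges. Imai, Kato and Youcis construct a functor $\DD$ from the second kind to the first. Their main result \cite[Theorem 3.1]{IKY25} is that, for $p>2$ and weights in $[0,p-2]$, all three kinds of model are equivalent to the local systems themselves.

Local systems usually come with coefficients or a structure group, and a single interval is then a poor measure of their weights. In this paper we find the range in which the equivalences hold for an arbitrary reductive group $G$ over $\Z_p$. We assume that $G_W$ is split, and fix a cocharacter $\mu$ of $G_W$. A \emph{$G$-object} of a category is an exact $\Z_p$-linear $\otimes$-functor to it from $\mathbf{Rep}_{\Z_p}(G)$. We compare the following groupoids.

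\medskip
\noindent\textbf{\'Etale objects.} $\GLoc^{\crys}_\mu(\fX_\eta)$ consists of the $G$-objects in crystalline $\Z_p$-local systems which have \emph{type $\mu$}. This means that at each classical point the filtration on $D_\crys$ is split by a conjugate of $\mu$.

\medskip
\noindent\textbf{Prismatic and syntomic objects.} $\GV^\varphi_\mu(\fX_\pr)$ and $\GV_\mu(\fX^\syn)$ consist of the $G$-objects in prismatic $F$-crystals and in vector bundles on $\fX^\syn$ whose \'etale realization $\Tet$ has type $\mu$. The forgetful functor $\RX$ maps the second groupoid to the first.

\medskip
\noindent\textbf{Crystalline objects.} $\GMF_\mu(\fX)$ consists of the $G$-objects in strongly divisible filtered $F$-crystals whose filtration is locally split by $\mu$ (see Definition \ref{defn:MF}).

\medskip
Write $G_W^{\mathrm{ad}}=\prod_{j\in J}H_j$ with $H_j$ simple. Frobenius induces a permutation $\sigma$ of $J$. Let $h_j=h_j(\mu)$ be the maximum of $\langle\alpha,\mu\rangle$ over the roots $\alpha$ of $H_j$.

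\begin{defni}
The cocharacter $\mu$ is \emph{Fontaine--Laffaille} if
\begin{equation}\label{eq:FL}\tag{FL}
s_j:=\sum_{i\geqslant1}\frac{h_{\sigma^ij}}{p^i}<1\qquad\text{for every $j$ with $h_j\neq0$.}
\end{equation}
\end{defni}

\begin{thmi}[see Theorem \ref{thm:main}]\label{thmi:main}
Let $\mu$ be Fontaine--Laffaille. Then $\DD$ takes values in $\GMF_\mu(\fX)$, and every arrow in the following diagram is an equivalence.
\[
\begin{tikzcd}[column sep=large]
&\GV_\mu(\fX^\syn)\arrow[d,"\RX"]&\\
\GLoc^\crys_\mu(\fX_\eta)&\GV^\varphi_\mu(\fX_\pr)\arrow[l,"\Tet"']\arrow[r,"\DD"]&\GMF_\mu(\fX)
\end{tikzcd}
\]
\end{thmi}

If $G$ is split over $\Z_p$, then \eqref{eq:FL} says that $\langle\alpha,\mu\rangle\leqslant p-2$ for all roots $\alpha$. No faithful representation with small weights is needed. For instance, when $G=E_8$ and $(p-1)/2\leqslant h\leqslant p-2$, no non-trivial representation has its weights in an interval of length $p-2$.

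Condition \eqref{eq:FL} is preserved when the $h_j$ decrease, so it describes a range of weights. This range cannot be enlarged.

\begin{thmi}[see Theorem \ref{thm:optimal}]\label{thmi:optimal}
Let $k$ be algebraically closed. Assume that $p\geqslant5$, or that the center of $G$ is a torus and no $H_j$ has type $E_8$, $F_4$ or $G_2$. If $\mu$ is not Fontaine--Laffaille, then the conclusion of Theorem \ref{thmi:main} fails over $\Spf(W)$ for some $\mu'$ with $h_j(\mu')\leqslant h_j(\mu)$ for all $j$.
\end{thmi}

The passage to $\mu'$ is unavoidable, as the conclusion over $\Spf(W)$ does hold for certain $p$-divisible cocharacters outside the range (see Remark \ref{rem:exotic}).

Here is the form these results take for vector bundles. Let $\cO=W(\mathbb F_{p^f})$ with $\mathbb F_{p^f}\subseteq k$. An object with an $\cO$-action has weights labelled by the embeddings $\tau\colon\cO\to W$, and $\sigma$ acts on these embeddings by composition with Frobenius.

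\begin{cori}[see \S\ref{ss:coefficients}]\label{cori}
Let $(h_\tau)$ be non-negative integers satisfying \eqref{eq:FL}. Then $\RX$, $\Tet$ and $\DD$ are $\cO$-linear equivalences between the categories of prismatic $F$-gauges in vector bundles, prismatic $F$-crystals, crystalline $\Z_p$-local systems and strongly divisible filtered $F$-crystals, each taken with an $\cO$-action and with $\tau$-weights in $[0,h_\tau]$. If $k$ is algebraically closed, then \eqref{eq:FL} is also necessary for this to hold over $\Spf(W)$.
\end{cori}

For $f=1$ the condition reads $h\leqslant p-2$, and we recover \cite[Theorem 3.1]{IKY25}. In particular, $\Tet\circ\DD^{-1}$ extends the functor $T_\crys$ of \cite{Fal89}. For $(h_\tau)=(h,0,\dots,0)$ the condition reads $h\leqslant p^f-2$.

\begin{remi}
The closest earlier results that we know of, apart from \cite{IKY25}, are the following.
\begin{itemize}[leftmargin=.3in]
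\item Over a point, Fontaine and Laffaille \cite{FL82} already construct their functor with coefficients and with a filtration at one embedding, of length bounded in terms of $p^f$. The relative theories of \cite{Fal89}, \cite{Tsu20}, \cite{Wur23} and \cite{Hok24}, and the derived theory of \cite{TVX26}, concern weights smaller than $p$.
\item Booher and Levin \cite{BL20} study the smoothness of $G$-valued crystalline deformation rings when $\langle\alpha,\mu\rangle<p-1$. Pham and Yin \cite{PY26} classify $G$-valued crystalline representations with $\langle\alpha,\mu\rangle\leqslant p$ by Breuil--Kisin modules with a connection. Both work over a point.
\item For a general smooth $\fX$, it is shown in \cite{IKY26} that prismatic $G$-objects classify the $G(\Z_p)$-local systems of prismatically good reduction. In our range that hypothesis is automatic.
\end{itemize}
\end{remi}

\medskip
\noindent\textbf{The three functors separately.}
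Let $n_j\geqslant1$ be minimal with $h_{\sigma^{-n_j}j}\neq0$, or $n_j=1$ if there is no such integer, and put $q_j=p^{n_j}$. Condition \eqref{eq:FL} amounts to $h_j\leqslant q_j-1$ for all $j$, with one extreme case excluded in each $\sigma$-orbit (see Lemma \ref{lem:range}). Two of the functors remain equivalences a little further.

\begin{propi}[see Theorem \ref{thm:main}]
The functor $\RX$ is an equivalence if $h_j\leqslant q_j$ for all $j$. The functor $\Tet$ is an equivalence if $h_j\leqslant q_j-1$ for all $j$.
\end{propi}

The first claim extends the theorem of Gee, Liu and Savitt \cite{GLS14} on Breuil--Kisin modules with weights in $[0,p]$. The second is a purity statement in the line of \cite{VZ10}, \cite{LM20} and \cite[Remark 3.38]{DLMS24}.

\medskip
\noindent\textbf{Method.}
We invert $\DD$ by descending from the divided power envelope $D$ of a prism $A$ to $A$ itself. Descent of this kind by successive approximation is well known in weights at most $p-2$ (see \cite{CL09}, \cite{Tsu20}, \cite{Wur23}), and we phrase it with the display groups of \cite{BP20} and \cite{Lau21}. The gain comes from the factors on which $\mu$ is trivial. There Frobenius is an isomorphism, so the $H_j$-component of a crystal is an $(n_j-1)$-fold Frobenius pullback. It is therefore defined over the ring of divided powers of level $n_j-1$ in the sense of \cite{Ber96}, whose first denominator appears in degree $q_j$ instead of $p$. We use a different such ring for each simple factor.

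\medskip
\noindent\textbf{Notation and terminology.}
For prismatic, syntomic and crystalline objects we follow \cite{IKY25}. In addition:
\begin{itemize}[leftmargin=.2in,label=$\diamond$]
\item $T$ is a maximal torus in a Borel subgroup of $G$, both defined over $\Z_p$, and $\mu\in X_*(T)$ is dominant. The associated unipotent radicals are $U^\pm$, and $x_\alpha$ parametrizes the root group of $\alpha$.
\item $\fg$ and $\fh_j$ are the Lie algebras of $G$ and $H_j$, and $g_j$ is the image in $H_j$ of a point $g$ of $G$.
\item An endomorphism $\phi$ of a $W$-algebra $A$ lying over the Frobenius of $W$ acts on $G(A)$. We have $\phi(g)_{\sigma j}=\phi(g_j)$, and we write $\phi(\mu(a))=(\sigma\mu)(\phi(a))$.
\item For a representation $V$, the weight spaces of $\mu$ are $V_m\subseteq V_W$, and $\Fil^i_\mu V=\bigoplus_{m\geqslant i}V_m$.
\item A \emph{framed} algebra $R$ is a $p$-completely \'etale $W\langle t_1^{\pm1},\dots,t_e^{\pm1}\rangle$-algebra, with $\phi(t_i)=t_i^p$. Its Breuil--Kisin prism is $\fS_R=R[[u]]$, with $\phi(u)=u^p$ and $E=u-p$.
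\end{itemize}

\section{Descent from divided power envelopes}\label{s:descent}

In this section we compare modules with $G$-structure over a prism and over its divided power envelope. No geometry is involved yet.

\subsection{The numerical condition}
Call $j$ \emph{active} if $h_j\ne0$, and call a $\sigma$-orbit active if it contains an active index. For active $j$, let $j^-=\sigma^{-n_j}j$ be the preceding active index. Observe that if $n_{\sigma j}>1$, then $h_j=0$ and $n_{\sigma j}=n_j+1$. Call an active orbit \emph{critical} if $h_j=q_j-1$ for all its active indices.

\begin{lem}\label{lem:range}
Suppose that $h_j\leqslant q_j-1$ for all $j$. On a non-critical orbit, $s_j<1$ for active $j$. On a critical orbit, $s_j=1$ for active $j$ and every $s_j$ is a positive integer. Moreover, an arbitrary $\mu$ is Fontaine--Laffaille if and only if $h_j\leqslant q_j-1$ for all $j$ and no orbit is critical.
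\end{lem}

\begin{proof}
We have $ps_j=h_{\sigma j}+s_{\sigma j}$ for all $j$. So $q_js_{j^-}=h_j+s_j$ for active $j$, and \eqref{eq:FL} forces $h_j<q_j$. Rewrite this relation as
\[
q_j(1-s_{j^-})=(q_j-1-h_j)+(1-s_j).
\]
By iteration, $1-s_j$ is a linear combination with positive coefficients of the numbers $q_l-1-h_l$, where $l$ runs over the active indices in the orbit of $j$. All the claims follow.
\end{proof}

\subsection{Divided powers of higher level}
Let $(A,(d))$ be a prism over $W$ which is \emph{transversal}, meaning that $A/d$ is $p$-torsion-free. Put $\BB^+=\varprojlim_r(A/d^r)[1/p]$ and $\BB=\BB^+[1/d]$. Then $A[1/d]\cap\BB^+=A$.

Let $D$ be the $p$-adic completion of $A[d^m/m!]_{m\geqslant0}\subseteq A[1/p]$. It is a $p$-torsion-free $\delta$-ring by \cite[Corollary 2.39]{BS22}, and $c:=\phi(d)/p$ is a unit of $D$. There is a natural map $D\to\BB^+$.

For $n\geqslant1$, let $N_n\subseteq D$ be the set of sums
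\[
\sum_{m\geqslant p}a_m\frac{d^{\,p^{n-1}m}}{m!},\qquad a_m\in A,\quad a_m\to0\ \ p\text{-adically}.
\]
For $b\geqslant0$ put
\[
D_n=A+N_n,\qquad D_{n,b}=A+p^bN_n=A+p^bD_n.
\]
These are subrings of $D=D_1$, and $p^bN_n$ is an ideal of $D_{n,b}$. The ring $D_n$ is $p$-adically complete, being the image of a $p$-adically complete module in a separated one.

\begin{lem}\label{lem:rings}
Let $q=p^n$.
\begin{enumerate}
\item The image of $N_n$ in $\BB^+$ lies in $d^q\BB^+$, and $D_n/N_n=A/d^q$.
\item We have $\phi(N_n)\subseteq p^{q-1}D$ and $\phi(D_n)\subseteq D_{n+1}$.
\item The kernel of $D_{n,b}\to A/d$ lies in the Jacobson radical.
\item We have $\bigcap_bD_{1,b}=A$. For a smooth affine $W$-group $H$, the map
\[
H(D_n)/H(A)\to\varprojlim\nolimits_bH(D_n)/H(D_{n,b})
\]
is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (1) holds since $d^qA\subseteq N_n$ and $A\cap d^q\BB^+=d^qA$. For $m\geqslant p$ we have
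\begin{equation}\label{eq:valuation}
p^{n-1}m-v_p(m!)\geqslant p^{n-1}m-\frac{m-1}{p-1}\geqslant q-1.
\end{equation}
Together with $\phi(d)=pc$, this gives the first half of (2). For the second half, write $\phi(d^{p^{n-1}})=d^{p^n}+pa$ with $a\in A$ and expand its divided powers.

If $x\in p^bN_n$, then $x^p\in pD_n$. So $1+x$ has an inverse in $1+xD_n\subseteq D_{n,b}$. As $A$ is $d$-adically complete, (3) follows.

The image of $D$ in $(A/d^r)[1/p]$ lies in $\frac1{r!}(A/d^r)$. Hence $A\cap p^bD\subseteq(p^{b-v_p(r!)},d^r)$ for $b\geqslant v_p(r!)$. Suppose that $x\equiv a_b$ modulo $p^bD$, with $a_b\in A$, for all $b$. Then $(a_b)$ converges $(p,d)$-adically in $A$. Since $d^p\in pD$, its limit is $x$. This proves the first claim of (4) and the injectivity.

The ring $D_{n,b}/p^bN_n$ is the quotient of $A$ by an ideal contained in $dA$. By Hensel's lemma, $H(A)$ surjects onto $H(D_{n,b}/p^bN_n)$. So a compatible system of cosets has representatives $z_b$ with $z_b^{-1}z_{b+1}\equiv1$ modulo $p^bN_n$. These converge in $H(D_n)$, which proves the surjectivity.
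\end{proof}

\subsection{The divided Frobenius}
Call $z\in G(D)$ \emph{filtered} if $\mu(d)z\mu(d)^{-1}\in G(\BB^+)$. Filtered elements form a subgroup. Define a homomorphism
\[
\Phi\colon G(D)\to G(D[1/p]),\qquad\Phi(z)=\phi(\mu(d))\,\phi(z)\,\phi(\mu(d))^{-1}.
\]
If $a\in G(A)$ is filtered, then $\mu(d)a\mu(d)^{-1}\in G(A)$, and so $\Phi(a)\in G(A)$.

For a tuple $\bb=(b_*,(b_j)_{j\in J})$ of non-negative integers, put
\[
\cG(\bb)=\{z\in G(D_{1,b_*}): z_j\in H_j(D_{n_j,b_j})\text{ for all }j\},\qquad\cG=\cG(0).
\]
These groups contain $G(A)$. Define a new tuple $\bb'$ by
\[
b'_{\sigma j}=\begin{cases}b_j+q_j-1-h_j&\text{if }n_{\sigma j}=1,\\ b_j&\text{if }n_{\sigma j}>1,\end{cases}
\qquad b'_*=\min\bigl(b_*+1,\ \min\nolimits_jb'_j\bigr).
\]

\begin{lem}\label{lem:Phi}
Suppose that $h_j\leqslant q_j$ for all $j$, and let $z\in\cG(\bb)$.
\begin{enumerate}
\item The coset $zG(A)$ contains a filtered element.
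\item If $z$ is filtered and $\bb'\geqslant0$, then $\Phi(z)\in\cG(\bb')$.
\end{enumerate}
\end{lem}

\begin{proof}
Two filtered elements of $zG(A)$ differ by a filtered element of $G(A)$. So it suffices to find one filtered element of this coset for which (2) holds.

As $G$ is smooth, we may assume that $z$ maps to $1$ in $G(A/d)$. By Lemma \ref{lem:rings} (3), $z$ lies in the big cell of $G$ over $D_{1,b_*}$, and $z_j$ lies in the big cell of $H_j$ over $D_{n_j,b_j}$. The groups $U^\pm=\prod_jU_j^\pm$ map isomorphically to their images in $G^{\mathrm{ad}}$. Thus
\[
z=v^+tv^-,\qquad t\in T(D)\cap\cG(\bb),\qquad v^\pm\in\prod\nolimits_jU_j^\pm(D_{n_j,b_j}).
\]
Write $v^+=a^+w^+$ and $v^-=w^-a^-$, with $a^\pm\in U^\pm(A)$ and $w_j^\pm\equiv1$ modulo $p^{b_j}N_{n_j}$. We claim that $a^+w^+tw^-$ is as required, and we check this factor by factor.

The element $a^+$ is filtered because $\mu$ is dominant, so $\Phi(a^+)\in G(A)$. The element $t$ is filtered, and $\Phi(t)=\phi(t)$ lies in $\cG(\bb')$ by Lemma \ref{lem:rings} (2).

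Finally, $w^\pm$ is a product of elements $x_\alpha(y)$, with $\alpha$ a root of some $H_j$ and $y\in p^{b_j}N_{n_j}$. Since $\langle\alpha,\mu\rangle\geqslant-q_j$, such an element is filtered by Lemma \ref{lem:rings} (1). Its image under $\Phi$ lies in a root group of $H_{\sigma j}$. Up to $W^\times$, it has coordinate $(pc)^{\langle\alpha,\mu\rangle}\phi(y)$. By Lemma \ref{lem:rings} (2), this lies in $p^{b_j+q_j-1-h_j}D$, and also in $p^{b_j}D_{n_j+1}$ if $h_j=0$. So it lies in $D_{n_{\sigma j},b'_{\sigma j}}\subseteq D_{1,b'_*}$.
\end{proof}

\begin{rem}\label{rem:factor}
The same proof applies to one factor $H_j$, with no assumption on the others. In particular, if $0<h_j\leqslant q_j-2$ and $z\in\cG$ is filtered, then $\Phi(z)_{\sigma j}\in H_{\sigma j}(D_{1,1})$.
\end{rem}

Frobenius-equivariant isomorphisms lie in $\cG$ automatically.

\begin{lem}\label{lem:regular}
Let $z\in G(D)$ and $\beta,\beta'\in G(D[1/p])$ satisfy $z\beta'=\beta\phi(z)$. Suppose that $\beta_{\sigma j}$ and $\beta'_{\sigma j}$ lie in $H_{\sigma j}(D_{n_{\sigma j}})$ whenever $h_j=0$. Then $z\in\cG$.
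\end{lem}

\begin{proof}
We show that $z_j\in H_j(D_{n_j})$ by induction on $n_j$. There is nothing to prove if $n_j=1$. If $n_{\sigma j}>1$, use $z_{\sigma j}=\beta_{\sigma j}\phi(z_j)(\beta'_{\sigma j})^{-1}$ and $\phi(D_{n_j})\subseteq D_{n_j+1}$.
\end{proof}

\begin{prop}\label{prop:fixed}
Let $\mu$ be Fontaine--Laffaille and let $g\in\cG$. There is a filtered $z\in G(D)$ with $z^{-1}g\Phi(z)\in G(A)$, and the coset $zG(A)$ is unique.
\end{prop}

\begin{proof}
Put $\bb^{(0)}=0$ and $\bb^{(m+1)}=(\bb^{(m)})'$. By Lemma \ref{lem:range}, the increments $b'_{\sigma j}-b_j$ are non-negative, and at least one in each orbit is positive. (On an orbit which is not active they equal $p-1$.) So $\bb^{(m)}$ is non-decreasing and all its entries tend to infinity. Write $\cG_m=\cG(\bb^{(m)})$.

We claim that $\cG/G(A)\to\varprojlim_m\cG/\cG_m$ is bijective. It is injective by Lemma \ref{lem:rings} (4). Given a compatible system $(z^{(m)})$, the same result provides a limit $z\in G(D)$ of the $z^{(m)}$ and a limit $y_j\in H_j(D_{n_j})$ of the $z_j^{(m)}$. The element $z_j^{-1}y_j$ lies in $\bigcap_bH_j(D_{1,b})=H_j(A)$. Hence $z\in z^{(m)}\cG_m$ for all $m$, which proves the claim.

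By Lemma \ref{lem:Phi} there is a well-defined map
\[
\Psi\colon\cG/G(A)\to\cG/G(A),\qquad zG(A)\mapsto g\Phi(z)G(A)\quad(z\text{ filtered}).
\]
If two cosets agree modulo $\cG_m$, then their images agree modulo $\cG_{m+1}$. So $\Psi$ has a unique fixed point. It remains to note that any $z$ as in the statement lies in $\cG$, by Lemma \ref{lem:regular}.
\end{proof}

\subsection{Breuil--Kisin and Breuil modules}
A \emph{Breuil--Kisin $G$-module} over $A$ is a $G$-torsor $P$ on $\Spec(A)$ with an isomorphism $\varphi\colon\phi^*P[1/d]\to P[1/d]$. For $g\in G(A)$, let $P(g)$ be the trivial torsor with Frobenius matrix $\mu(d)g$. Call $P$ \emph{standard} if it is isomorphic to some $P(g)$. Equivalently, $P$ is trivial with Frobenius matrix in $G(A)\mu(d)G(A)$.

A \emph{Breuil $G$-module} is a $G$-torsor $Q$ on $\Spec(D)$ with an isomorphism $\phi^*Q[1/p]\to Q[1/p]$ and a \emph{lattice}, that is, an extension of $Q_\BB$ to a torsor over $\BB^+$. For $\beta\in G(D[1/p])$, let $Q(\beta)$ be the trivial torsor with Frobenius matrix $\beta$ and lattice $\mu(d)^{-1}G(\BB^+)$. An isomorphism $Q(\beta')\to Q(\beta)$ is a filtered $z\in G(D)$ with $z\beta'=\beta\phi(z)$.

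There is a functor $\mathrm{Br}$ sending $P$ to $(\phi^*P)_D$, with Frobenius $\phi^*\varphi$ and lattice $\varphi^{-1}(P_{\BB^+})$. Multiplication by $g$ identifies $\mathrm{Br}(P(g))$ with $Q(g\phi(\mu(d)))$.

\begin{thm}\label{thm:descent}
Let $\mu$ be Fontaine--Laffaille. Then $\mathrm{Br}$ is fully faithful on standard modules. For every $g\in\cG$, the module $Q(g\phi(\mu(d)))$ is isomorphic to the image of a standard module.
\end{thm}

\begin{proof}
An isomorphism $Q(g'\phi(\mu(d)))\to Q(g\phi(\mu(d)))$ is a filtered $z$ with $g'=z^{-1}g\Phi(z)$. So the second claim is the existence in Proposition \ref{prop:fixed}.

Let $g,g'\in G(A)$. The uniqueness in Proposition \ref{prop:fixed} gives $z\in G(A)$. Then $f=\mu(d)z\mu(d)^{-1}$ lies in $G(A)$ and satisfies $f\mu(d)g'=\mu(d)g\phi(f)$. So $f$ is an isomorphism $P(g')\to P(g)$. Conversely, $\mathrm{Br}$ sends any such isomorphism $f$ to $g\phi(f)g'^{-1}=\mu(d)^{-1}f\mu(d)$. The two constructions are mutually inverse.
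\end{proof}

\section{The functor \texorpdfstring{$\DD$}{Dcrys} on \texorpdfstring{$G$}{G}-objects}\label{s:Dcrys}

We now apply \S\ref{s:descent} to the Breuil--Kisin prism and its self-products, in order to study $\RX$ and $\DD$.

\subsection{Recollections}
Let $\Spf(R)\to\fX$ be \'etale with $R$ framed. The prism $\fS_R$ covers the final object of $R_\pr$. Its $(i+1)$-fold self-product $\fS^{(i)}$ is faithfully flat over each factor, and hence transversal (see \cite[\S3]{DLMS24} and \cite[Proposition 1.16]{IKY26}). For $A=\fS_R$ we have $\BB^+=R[1/p][[E]]$, and $D$ is Breuil's ring
\[
S_R=\Bigl\{\sum a_mu^m/m!: a_m\in R,\ a_m\to0\Bigr\}\subseteq R[1/p][[u]].
\]
We use the following known results.

\begin{enumerate}[label=(R\arabic*),leftmargin=.45in]
\item\label{R1} The functor $\RX$ is an exact $\otimes$-equivalence from $\Vect(\fX^\syn)$ to the category of locally filtered free (lff) prismatic $F$-crystals \cite[Proposition 1.28]{IKY23}. A sequence in $\Vect(\fX^\syn)$ is exact if its image is exact on every step of the Nygaard filtration (see the proof of \cite[Proposition 2.27]{IKY25}).

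\item\label{R2} The functor $\Tet$ is an equivalence from $G$-objects in analytic prismatic $F$-crystals to $G$-objects in crystalline $\Z_p$-local systems (\cite[Theorem A]{GR24} and \cite[Introduction, Proposition 1]{IKY26}). Prismatic $F$-crystals form a full subcategory of the analytic ones.

\item\label{R3} Let $\cE$ be a prismatic $F$-crystal, and let $\cE^\crys$ be the $F$-crystal underlying $\DD(\cE)$. For a transversal prism $(A,(d))$ over $\fX$, the map of prisms $\phi\colon(A,(d))\to(D,(p))$ gives a natural Frobenius-equivariant isomorphism
\[
\phi^*\cE(A)\otimes_AD\simeq\cE(D,(p))=\cE^\crys(D)
\]
(\cite[Example 4.7]{BS23} and \cite[\S1.1]{IKY25}). For $\fM=\cE(\fS_R)$ and $M=\cE^\crys(R)$ it reads
\[
\phi^*\fM\otimes_{\fS_R}S_R\simeq M\otimes_RS_R.
\]
Putting $u=0$ gives $M=\phi^*\fM/u$. Putting $u=p$ gives $M\simeq\phi^*\fM/E$, and $\Fil^\bullet M$ is the image of the Nygaard filtration. Over $\BB$, the lattice $\varphi^{-1}(\fM)\otimes\BB^+$ corresponds to $\sum_iE^{-i}\Fil^iM\otimes_R\BB^+$. For these claims see \cite[Propositions 1.3, 1.15, 1.21 and 1.25]{IKY25}.

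\item\label{R4} There is an isomorphism of filtered $F$-isocrystals $\DD[1/p]\simeq D_\crys\circ\Tet$ \cite[Theorem 2.19]{IKY25}.
\end{enumerate}

\subsection{The forgetful functor}
For a $W$-algebra $C$ put $L^+G(C)=G(C[[E]])$ and $LG(C)=G(C((E)))$, and let $\Gr=LG/L^+G$. The $L^+G$-orbit $\Gr_\mu$ of $\mu(E)^{-1}$ is smooth over $W$ of relative dimension $\frac12\sum_\alpha|\langle\alpha,\mu\rangle|$, and is open in its closure. For $X\in LG(C)$, write $[X]$ for the class of $X^{-1}$ in $\Gr(C)$.

Let $\cP$ be an object of $\GV^\varphi_\mu(\fX_\pr)$. \'Etale locally on $\Spf(R)$, the torsor $\cP(\fS_R)$ is trivial. As $\fS_R=R[[E]]$, its Frobenius matrix $X$ lies in $LG(R)$. By \ref{R3} and \ref{R4}, $[X]$ sends the closed points of the reduced Jacobson scheme $\Spec(R[1/p])$ to $\Gr_\mu$. So it maps $\Spec(R[1/p])$ to $\Gr_\mu$, and $\Spec(R)$ to the closure of $\Gr_\mu$.

Say that $\cP$ has \emph{exact type $\mu$} if $[X]\in\Gr_\mu(R)$ for all such $R$ and $X$. Equivalently, each $\cP(\fS_R)$ is standard \'etale locally on $\Spf(R)$.

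\begin{prop}\label{prop:exact}
The functor $\RX$ identifies $\GV_\mu(\fX^\syn)$ with the groupoid of objects of exact type $\mu$. If $h_j\leqslant q_j$ for all $j$, then every object of $\GV^\varphi_\mu(\fX_\pr)$ has exact type $\mu$.
\end{prop}

\begin{proof}
If $\cP(\fS_R)=P(g)$, then the $i$-th step of the Nygaard filtration in a representation $V$ is
\begin{equation}\label{eq:Nygaard}
g^{-1}\bigoplus\nolimits_mE^{\max(i-m,0)}\,V_m\otimes_W\fS_R.
\end{equation}
This filtration is free and is exact in $V$. So an object of exact type lifts to $\fX^\syn$ by \ref{R1}.

Conversely, suppose that $\cP$ lifts. Then $\cP(\fg)$ is lff, so the elementary divisors of $\Ad(X)$ are locally constant on $\Spec(R)$ by \cite[Proposition 2.22 and Lemma 2.23]{IKY25}. Every orbit $\Gr_\lambda$ met by $[X]$ thus has the same dimension as $\Gr_\mu$. As it lies in the closure of $\Gr_\mu$, it equals $\Gr_\mu$.

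For the last claim, it suffices to show that $[X]$ sends closed points of $\Spec(R)$ to $\Gr_\mu$. By pulling back along Teichm\"uller lifts, we may assume that $R=W$ with $k$ algebraically closed. If $h_j=0$, then
\[
X_j\in H_j(\fS_W[1/E])\cap H_j(\BB^+)=H_j(\fS_W).
\]
Since flag varieties are proper, the torsor $M=\phi^*\cP(\fS_W)/u$ has a trivialization in which the filtration on $M[1/p]$ is $\Fil_\mu$. Let $Y\in G(S_W)$ be the matrix of the isomorphism $M_{S_W}\to\phi^*\cP(\fS_W)_{S_W}$ of \ref{R3}. Then
\[
X^{-1}G(\BB^+)=Y\mu(E)^{-1}G(\BB^+).
\]
The matrix $Y$ intertwines $\phi(X)$ with an element of $G(W)\phi(X(0))G(W)$, so $Y\in\cG$ by Lemma \ref{lem:regular}. By Lemma \ref{lem:Phi} (1) applied to $Y^{-1}$, we can write $Y=az$ with $a\in G(\fS_W)$ and $z$ filtered. Hence $Xa\mu(E)^{-1}$ lies in $G(\fS_W[1/E])\cap G(\BB^+)=G(\fS_W)$.
\end{proof}

\subsection{Strong divisibility}
\begin{defn}\label{defn:MF}
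An object of $\GMF_\mu(\fX)$ is a $G$-object $M$ in filtered $F$-crystals on $\fX$ (with locally split filtration and Griffiths transversality) with the following two properties.
\begin{enumerate}
\item \'Etale locally, the underlying filtered torsor is isomorphic to $V\mapsto(V\otimes\cO_\fX,\Fil_\mu)$.
\item Each $M(V)$ is strongly divisible. That is, for every framed affine open $\Spf(R)$,
\[
\varphi\Bigl(\sum\nolimits_ip^{-i}\phi^*\Fil^iM(V)(R)\Bigr)=M(V)(R).
\]
\end{enumerate}
\end{defn}

In a trivialization as in (1), condition (2) says that the Frobenius matrix $\beta\in G(R[1/p])$ lies in $G(R)\phi(\mu(p))$.

\begin{prop}\label{prop:sd}
If $h_j\leqslant q_j-1$ for all $j$, then $\DD$ maps $\GV^\varphi_\mu(\fX_\pr)$ to $\GMF_\mu(\fX)$.
\end{prop}

\begin{proof}
Fix any framing. By Proposition \ref{prop:exact} we may assume that $\cP(\fS_R)=P(g)$. Condition (1) follows from \ref{R3} and \eqref{eq:Nygaard}. Griffiths transversality holds after inverting $p$ by \ref{R4}. It then holds integrally, because the graded pieces are free.

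Now \ref{R3} gives an isomorphism $z\colon Q(g\phi(\mu(E)))\to Q(\beta)$, so that
\[
\beta=zg\phi(\mu(E))\phi(z)^{-1}=zg\Phi(z)^{-1}\phi(\mu(E)).
\]
Putting $u=0$ in the first equality shows that $\beta_{\sigma j}\in H_{\sigma j}(R)$ when $h_j=0$. So $z\in\cG$ by Lemma \ref{lem:regular}, and $\Phi(z)\in G(S_R)$ by Lemma \ref{lem:Phi} (2). Putting $u=0$ in the second expression gives $\beta\in G(R)\phi(\mu(p))$.
\end{proof}

\subsection{The equivalence}
\begin{thm}\label{thm:Dcrys}
If $\mu$ is Fontaine--Laffaille, then $\DD\colon\GV^\varphi_\mu(\fX_\pr)\to\GMF_\mu(\fX)$ is an equivalence.
\end{thm}

\begin{proof}
Prismatic $F$-crystals and filtered $F$-crystals satisfy \'etale descent. So we may take $\fX=\Spf(R)$ with $R$ framed, and assume that the prismatic objects under consideration are standard over $\fS_R$. We may also assume that the crystalline ones are trivialized as in Definition \ref{defn:MF}.

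Let $M$ be such a crystalline object. Its value on the divided power envelope of $\fS^{(i)}$ is a Breuil $G$-module $M^{(i)}$, with lattice $\sum_mE^{-m}\Fil^mM\otimes_R\BB^+$. This lattice does not depend on which of the $i+1$ maps $R\to\fS^{(i)}$ is used. Indeed, these maps agree modulo $E$, so the claim follows from Taylor's formula and Griffiths transversality. By \ref{R3}, there are isomorphisms
\begin{equation}\label{eq:cosimplicial}
\mathrm{Br}(\cP(\fS^{(i)}))\simeq\DD(\cP)^{(i)},
\end{equation}
compatible with the maps between the $\fS^{(i)}$.

\emph{Full faithfulness.} Let $f\colon\DD(\cP')\to\DD(\cP)$ be an isomorphism. By Theorem \ref{thm:descent} and \eqref{eq:cosimplicial}, each $f^{(i)}$ comes from a unique isomorphism $\cP'(\fS^{(i)})\to\cP(\fS^{(i)})$. By uniqueness these are compatible, so they descend to an isomorphism $\cP'\to\cP$. As $f$ is determined by $f^{(0)}$, this is the unique preimage of $f$.

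\emph{Essential surjectivity.} Write the Frobenius matrix of $M$ as
\[
\beta=g\phi(\mu(p))=g\,(\sigma\mu)(c)^{-1}\phi(\mu(E)),\qquad g\in G(R).
\]
The $\sigma j$-component of $\sigma\mu$ is trivial unless $j$ is active, and in that case $n_{\sigma j}=1$. So $g(\sigma\mu)(c)^{-1}\in\cG$. By Theorem \ref{thm:descent}, we have $M^{(0)}\simeq\mathrm{Br}(P)$ for a standard module $P$ over $\fS_R$.

The two pullbacks of $P$ to $\fS^{(1)}$ are standard, and $\mathrm{Br}$ sends both to $M^{(1)}$. Theorem \ref{thm:descent} over $\fS^{(1)}$ gives an isomorphism between them. It satisfies the cocycle condition by the same theorem over $\fS^{(2)}$. So $P=\cP(\fS_R)$ for a $G$-object $\cP$ in prismatic $F$-crystals, which has type $\mu$ by \eqref{eq:Nygaard} and \ref{R4}.

Put $M'=\DD(\cP)$. By construction there are compatible isomorphisms $f^{(i)}\colon M'^{(i)}\to M^{(i)}$ for $i=0,1$. It remains to show that they come from an isomorphism $M'\to M$. The matrix $f=f^{(0)}\in G(S_R)$ satisfies $f\beta'=\beta\phi(f)$, with $\beta$ and $\beta'$ independent of $u$. In a faithful representation, $f-f(0)$ satisfies the same equation. So it is divisible by $u^{p^r}$ in $R[1/p][[u]]$ for all $r$, and $f\in G(R)$. As $f$ preserves the lattices, it preserves the filtrations.

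Finally we show that $f$ is horizontal. Let $w_l\in\fS^{(1)}/E$ be the class of $(p_2(t_l)-p_1(t_l))/E$. Comparing the two pullbacks of $f$ in $\BB^+/E^2$ gives $\sum_l\nabla_{\partial/\partial t_l}(f)\,w_l=0$. So it suffices to show that the $w_l$ are linearly independent over $R$.

Let $\widetilde R$ be a faithfully flat perfectoid $R$-algebra containing compatible $p$-power roots of $1$, of $p$ and of the $t_l$. Map $\fS_R$ to $\mathrm A_{\mathrm{inf}}(\widetilde R)$ by $u\mapsto[p^\flat]$ and $t_l\mapsto[t_l^\flat]$. Obtain a second map by multiplying a single $t_l^\flat$ by $(1,\zeta_p,\zeta_{p^2},\dots)$. The induced map $\fS^{(1)}/E\to\widetilde R$ sends this $w_l$ to a unit multiple of $\zeta_p-1$ and kills the others, which proves the independence.
\end{proof}

\section{Relationship to crystalline local systems}

In this section we treat $\Tet$, and so complete the proof of Theorem \ref{thmi:main}.

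\subsection{Statement of the main result and reduction steps}
\begin{thm}\label{thm:main}
Let $\fX$ be a smooth formal $W$-scheme.
\begin{enumerate}
\item If $h_j\leqslant q_j$ for all $j$, then $\RX\colon\GV_\mu(\fX^\syn)\to\GV^\varphi_\mu(\fX_\pr)$ is an equivalence.
\item If $h_j\leqslant q_j-1$ for all $j$, then $\Tet\colon\GV^\varphi_\mu(\fX_\pr)\to\GLoc^\crys_\mu(\fX_\eta)$ is an equivalence.
\item If $\mu$ is Fontaine--Laffaille, then $\DD\colon\GV^\varphi_\mu(\fX_\pr)\to\GMF_\mu(\fX)$ is an equivalence, as are $\RX$ and $\Tet$.
\end{enumerate}
\end{thm}

By Lemma \ref{lem:range}, Proposition \ref{prop:exact} and Theorem \ref{thm:Dcrys}, only (2) remains. For the rest of this section assume that $h_j\leqslant q_j-1$ for all $j$.

By \ref{R2}, we must show that every analytic prismatic $G$-object $\cP$ of type $\mu$ comes from a prismatic one. For framed $R$, its value $P$ on $\fS_R$ is a $G$-torsor on $\Spec(\fS_R)\setminus V(p,u)$. It suffices to extend $P$ to $\Spec(\fS_R)$. Indeed, the descent datum then extends, because $p,E$ is a regular sequence in $\fS^{(i)}$ and $G$ is affine. The essential case is the following.

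\begin{prop}\label{prop:divisor}
Let $G$ be adjoint, let $\Spf(R)$ be connected, and put $t=t_1-1$. Suppose that $P$ extends to $U=\Spec(\fS_R)\setminus V(p,u,t)$ and is trivial on $U\otimes\mathbb F_p$. Then $P$ is trivial on $U$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} (2), given Proposition \ref{prop:divisor}]
Fix a closed embedding $G\subseteq\GL(V)$. Let $\fM$ be the reflexive $\fS_R$-module of sections of $P(V)$, and let $Z\subseteq V(p,u)=\Spec(R/p)$ be the closed set where $\fM$ is not free. Since $\GL(V)/G$ is affine, the complement of $Z$ is the largest open set to which $P$ extends (see \cite[\S6]{CS79} and the introduction of \cite{IKY26}). We must show that $Z$ is empty.

The formation of $\fM$ commutes with flat base change. So $Z$ is compatible with \'etale maps. It is also independent of the framing, since the product of two Breuil--Kisin prisms of $R$ is faithfully flat over both.

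We may assume that $G$ is adjoint. For if the induced $G^{\mathrm{ad}}$-torsor extends, then \'etale locally on $\Spf(R)$ the torsor $P$ is induced from an fppf torsor under the center of $G_W$. The center is a product of groups $\mathbb G_m$ and $\mu_n$. Torsors under these groups extend across closed subsets of codimension at least $2$ in a regular scheme.

We argue by induction on $\dim\fX$. Suppose that $Z\neq\varnothing$. After shrinking $\fX$ and changing the framing, we may assume that $Z$ is irreducible and equal to $V(p,u,t_1-1,\dots,t_m-1)$. The local ring $(O,\mathfrak m)$ of $\fS_R$ at the generic point of $Z$ is regular of dimension $m+2$. Reflexive modules over regular local rings of dimension $2$ are free, so $m\geqslant1$. Put $t=t_1-1$.

Suppose that $m=1$. Then $O/p$ has dimension $2$, so the restriction of $P$ to $U\otimes\mathbb F_p$ extends across the generic point of $Z$. After passing to a connected \'etale neighborhood of that point in $\fX$, it extends to a trivial torsor over $\fS_R/p$. Proposition \ref{prop:divisor} now contradicts $Z\neq\varnothing$.

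Suppose that $m\geqslant2$. We use the usual Lefschetz argument. Let $U'$ be the punctured spectrum of $O$. The ring $\fS_R/t$ is the Breuil--Kisin prism of $R/t$. So the induction hypothesis shows that the restriction of $\fM$ to $U'\cap V(t)$ is free. As $\dim O/t\geqslant3$, this restriction has vanishing $H^1$. Hence $t$ acts surjectively on $H^1(U',\fM)=H^2_{\mathfrak m}(\fM_O)$. This module is Matlis dual to $\mathrm{Ext}^m_O(\fM_O,O)$, so it has finite length, and therefore it vanishes. It follows that $\fM_O/t=H^0(U'\cap V(t),\fM/t)$ is free. So $\fM_O$ is free, which is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:divisor}}
Let $R'$ be the $p$-adic completion of $R[1/t]$. We denote reduction modulo $p$ by a bar, so $\bar R$ is a normal domain and $\bar R'=\bar R[1/t]$. Over $\Spf(R')$ the object $\cP$ is prismatic, and Propositions \ref{prop:exact} and \ref{prop:sd} apply to it.

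Put $U_r=U\otimes\Z/p^r$. A trivialization of $P$ on $U_r$ gives a Frobenius matrix $X^{(r)}\in LG(R/p^r)$. We write $\bar X=X^{(1)}$.

\begin{lem}\label{lem:modp}
We have $[X^{(r)}]\in\Gr_\mu(R/p^r)$.
\end{lem}

\begin{proof}
This holds after the injective base change $R/p^r\to R'/p^r$. So $[X^{(r)}]$ factors through the closure of $\Gr_\mu$, and we may assume that $r=1$. We are free to change the trivialization.

If $h_j=0$, then $\bar X_j$ lies in $H_j(\bar R((u)))\cap H_j(\bar R'[[u]])=H_j(\bar R[[u]])$. So we can arrange that $\bar X_j=1$ for each inactive $j$ in an active orbit, by changing the $j$-component of the trivialization in order of increasing $n_j$. Lift the trivialization to $\fS_{R'}$ and normalize it in the same way. This gives a Frobenius matrix $X\in LG(R')$ lifting $\bar X$, with $X_j=1$ for these $j$.

Let $\mathrm{Fl}\subseteq\Gr_\mu$ be the $G$-orbit of $\mu(E)^{-1}$. It is a flag variety, so it is closed in $\Gr$. It therefore suffices to show that $[\bar X]\in\mathrm{Fl}(\bar R')$.

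Trivialize $M=\phi^*\cP(\fS_{R'})/u$ by reduction. Its filtration is a point $F\in\mathrm{Fl}(R')$. By \ref{R3}, we have $[X]=Y\cdot F$ in $\Gr_\mu(R'[1/p])$, where $Y\in G(S_{R'})$ satisfies
\[
Y(0)=1,\qquad Y=\phi(X)\phi(Y)\phi(X(0))^{-1}.
\]
Thus $Y$ is a power series in $u^p$. For active $j$, our normalization gives $Y_j=\phi^{n_j-1}(Y_{\sigma j^-})$. So the entries of $\Ad(Y_j)-1$ have the form
\[
\sum_{i\geqslant1}a_i\frac{u^{q_ji}}{(pi)!},\qquad a_i\in R',\quad a_i\to0.
\]
Substitute $u=E+p$. By \eqref{eq:valuation}, the coefficient of $E^l$ lies in $p^{q_j-1-l}R'$. As $h_j\leqslant q_j-1$, the class of $Y_j$ modulo $E^{h_j}$ is integral and is trivial modulo $p$.

The level $h_j$ congruence subgroup of $L^+H_j$ is normal in $L^+G$ and fixes $\mu(E)^{-1}$, so it acts trivially on $\Gr_\mu$. Hence $[X]\equiv F$ modulo $p$, as desired.
\end{proof}

\begin{lem}\label{lem:lift}
Every trivialization of $P$ on $U_r$ lifts to $U_{r+1}$.
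\end{lem}

\begin{proof}
Lift it over the affine open sets $D(u)$ and $D(t)$, which cover $U_{r+1}$. The two lifts differ by $1+p^rx$, where
\[
x\in\fg\otimes\bar R[[u]][1/ut]\subseteq\fg\otimes\bar R'((u)).
\]
Let $a_j\geqslant0$ be minimal such that $x_j\in\fh_j\otimes\bigl(\bar R((u))+u^{-a_j}\bar R'[[u]]\bigr)$. It suffices to show that every $a_j$ is zero. For then the polar part of $x$ is regular on $D(u)$ and the rest is regular on $D(t)$, so the lifts can be adjusted to agree.

By Lemma \ref{lem:modp} and smoothness, $X^{(r)}$ lifts to some $X\in LG(R/p^{r+1})$ with $[X]\in\Gr_\mu(R/p^{r+1})$. Write the Frobenius matrices of the lifts over $D(u)$ and $D(t)$ as $X(1+p^ry')$ and $X(1+p^ry'')$. With a suitable choice of sign for $x$,
\[
y''=\Ad(\bar X^{-1})x+y'-\phi(x).
\]
Here $y'\in\fg\otimes\bar R((u))$. Since $\cP$ has exact type $\mu$ over $R'$, the element $y''$ is tangent to the double coset of $\bar X$. That is,
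\[
y''\in\fg\otimes\bar R'[[u]]+\Ad(\bar X^{-1})(\fg\otimes\bar R'[[u]]).
\]
The matrices $\Ad(\bar X_j^{\pm1})$ have entries in $u^{-h_j}\bar R[[u]]$. Therefore
\begin{equation}\label{eq:obstruction}
\phi(x_{\sigma^{-1}j})\equiv\Ad(\bar X_j^{-1})x_j\quad\text{modulo}\quad\fh_j\otimes\bigl(\bar R((u))+u^{-h_j}\bar R'[[u]]\bigr).
\end{equation}

As $\bar R$ is normal, Frobenius is injective on $\bar R'/\bar R$. So \eqref{eq:obstruction} gives $pa_{\sigma^{-1}j}\leqslant a_j+h_j$, and by iteration $a_j\leqslant s_j$. In particular, $a_j=0$ on orbits which are not active. If $h_j=0$, then \eqref{eq:obstruction} also gives $a_j\leqslant pa_{\sigma^{-1}j}$. It thus remains to show that $a_j=0$ for active $j$. On a non-critical orbit this follows from $s_j<1$.

On a critical orbit, the $s_j$ are positive integers by Lemma \ref{lem:range}. Let $\xi_j\in\fh_j\otimes\bar R'$ be the coefficient of $u^{-s_j}$ in $x_j$, and compare the coefficients of $u^{-s_j-h_j}$ in \eqref{eq:obstruction}. We find that the $p$-th power of each coordinate of the tuple $(\xi_j)$ is an $\bar R$-linear combination of $1$ and these coordinates. So the coordinates generate a finite $\bar R$-algebra, and by normality they lie in $\bar R$. Hence $a_j<s_j=1$ for active $j$.
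\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:divisor}]
Lemma \ref{lem:lift} gives compatible trivializations on all the $U_r$. We have $\Gamma(U,\cO_U)=\fS_R$ and $\Gamma(U_r,\cO_{U_r})=\fS_R/p^r$. As $U$ is quasi-affine, the dual of any vector bundle $\mathcal V$ on $U$ has a presentation by trivial bundles. So $\mathcal V$ is the kernel of a map of trivial bundles, compatibly with base change. It follows that $\Gamma(U,\mathcal V)=\varprojlim_r\Gamma(U_r,\mathcal V)$. Applying this to the bundles $P(V)$, we see that the trivializations come from one on $U$.
\end{proof}

\section{Optimality of the range}

In this last section $k$ is algebraically closed and $\fX=\Spf(W)$. We write $\fS=\fS_W$.

\subsection{Statement and reduction steps}
Call $\mu$ \emph{bad} if $\DD\circ\RX$ does not define an equivalence from $\GV_\mu(W^\syn)$ to $\GMF_\mu(W)$.

\begin{thm}\label{thm:optimal}
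Suppose that $\mu$ is not Fontaine--Laffaille, and that one of the following holds:
\begin{enumerate}[(a)]
\item $p\geqslant5$;
\item the center of $G$ is a torus, and no $H_j$ has type $E_8$, $F_4$ or $G_2$.
\end{enumerate}
Then there is a bad cocharacter $\mu'$ with $h_j(\mu')\leqslant h_j(\mu)$ for all $j$.
\end{thm}

We deduce this from two propositions, which hold for all $p$ and $G$.

\begin{prop}\label{prop:notfull}
If some orbit is critical, then $\DD\circ\RX$ is not full on $\GV_\mu(W^\syn)$.
\end{prop}

\begin{prop}\label{prop:notsurj}
Suppose that $h_j\geqslant q_j$, and that $i=j^-$ satisfies $h_i\leqslant q_i-2$ and $p\nmid h_i$. Then some object of $\GMF_\mu(W)$ is not in the essential image of $\DD\circ\RX$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
By Lemma \ref{lem:range} and Proposition \ref{prop:notfull}, we may assume that $h_j\geqslant q_j$ for some $j$. Put $i=j^-$, and let $\theta_l$ be the highest root of $H_l$.

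Assume (a). If $i=j$, then $\mu'=\frac{q_j-1}2\theta_j^\vee$ has a critical orbit. Suppose that $i\ne j$. Add to $\mu$ an element of the coroot lattice of $H_i$ so that its $i$-component becomes $\theta_i^\vee$ if it lay in the coroot lattice, and becomes dominant minuscule otherwise. This does not increase $h_i$ and makes it $1$ or $2$. Proposition \ref{prop:notsurj} then applies.

Assume (b). Then $X_*(T)\to X_*(T^{\mathrm{ad}})$ is surjective and each $H_l$ has a non-zero minuscule cocharacter. So the numbers $h_l(\mu')$ can be prescribed at will. Set them to zero for $l\neq i,j$. If $i=j$, take $h_j(\mu')=q_j-1$, which gives a critical orbit. If $i\neq j$, take $h_i(\mu')=1$, and let $q_i'$ be the value of $q_i$ when only $i$ and $j$ are active. If $q_i'=2$, then $h_j(\mu')=q_j-1$ gives a critical orbit. If $q_i'\geqslant3$, take $h_j(\mu')=q_j$ and apply Proposition \ref{prop:notsurj}.
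\end{proof}

In both remaining proofs, $x_l$ parametrizes the root group of $-\theta_l$, and $\langle-\theta_l,\mu\rangle=-h_l$. Frobenius permutes these root groups, and we choose the $x_l$ so that $\phi(x_l(y))=x_{\sigma l}(\phi(y))$.

\subsection{Proof of Proposition \ref{prop:notfull}}
Let $U$ be the product of the root groups of $-\theta_j$ over a critical orbit. It is a vector group over $\Z_p$, normalized by $T$. All products below run over this orbit, on which the $s_j$ are positive integers.

Let $\Gamma$ be the absolute Galois group of $K=W[1/p]$, and let $\Gamma_\infty$ be that of $K(p^{1/p^\infty})$. By Theorem \ref{thm:main} for $T$, there is a crystalline representation $\rho\colon\Gamma\to T(\Z_p)$ of type $\mu$. By Lang's theorem for $T$, its Breuil--Kisin module is $P(1)$. Put $z=\prod_jx_j(u^{s_j}/p)$. Since $ps_{\sigma^{-1}j}=h_j+s_j$, we have
\[
z^{-1}\mu(E)\phi(z)=\mu(E)g,\qquad g=\prod\nolimits_jx_j\Bigl(u^{s_j}\,\frac{u^{h_j}-E^{h_j}}p\Bigr)\in U(\fS).
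\]
So $z$ is an isomorphism $P(g)[1/p]\to P(1)[1/p]$ of modules with $TU$-structure. It becomes integral after pushout along multiplication by $p$ on $U$. The representation of $\Gamma_\infty$ attached to $P(g)$ is therefore $\gamma^{-1}\rho\gamma$, where $\gamma\in p^{-1}U(\Z_p)$ corresponds to $z$.

This representation is integral, which means that $\Gamma_\infty$ fixes the class of $\gamma$ in $p^{-1}U(\Z_p)/U(\Z_p)$. The action of $\Gamma$ on this group factors through $T(\mathbb F_p)$, which has order prime to $p$. So $\Gamma$ and $\Gamma_\infty$ have the same image there. Hence $\rho'=\gamma^{-1}\rho\gamma$ is a crystalline representation $\Gamma\to G(\Z_p)$.

Let $\cP$ and $\cP'$ be the prismatic $G$-objects attached to $\rho$ and $\rho'$. They exist by \ref{R2}, as $\fS$ is regular of dimension $2$. The functor from Breuil--Kisin modules to representations of $\Gamma_\infty$ is fully faithful \cite[Proposition 2.1.12]{Kis06}. So $\cP'(\fS)=P(g)$, and the isogeny $\gamma$ from $\cP'$ to $\cP$ evaluates to $z$. Both objects come from $W^\syn$ by Proposition \ref{prop:exact}.

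As $z(0)=1$, the isogeny induces an isomorphism $\DD(\cP')\to\DD(\cP)$. Since $D_\crys$ is faithful, a preimage of this isomorphism would have to equal $\gamma$. But $z\notin G(\fS)$. \qed

\subsection{Proof of Proposition \ref{prop:notsurj}}
Write $n=n_j$ and $q=q_j$, and use the notation of \S\ref{s:descent} with $A=\fS$. Let $M$ be the object of $\GMF_\mu(W)$ with Frobenius matrix $x_{\sigma i}(1)\phi(\mu(p))$. Suppose that it lies in the essential image. By Proposition \ref{prop:exact} and \ref{R3}, there are $g\in G(\fS)$ and a filtered $z\in G(D)$ with
\begin{equation}\label{eq:z}
zg=x_{\sigma i}(1)\,(\sigma\mu)(c)^{-1}\,\Phi(z),\qquad c=u^p/p-1.
\end{equation}
By Lemma \ref{lem:regular} we have $z\in\cG$. By Remark \ref{rem:factor} we have $\Phi(z)_{\sigma i}\in H_{\sigma i}(D_{1,1})$. Reading \eqref{eq:z} in the components $\sigma i,\sigma^2i,\dots,\sigma^ni=j$ in turn, we obtain
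\[
z_j=x_j(1)\,\nu(c')^{-1}w,\qquad c'=u^q/p-1,\quad w\in H_j(D_{n,1}).
\]
Here $\nu$ is the $j$-component of $\sigma^n\mu$, so $\langle\theta_j,\nu\rangle=h_i$.

Consider two ring maps $e_0,e_1\colon D_n\to W/p^q$. The map $e_0$ puts $u=0$. The map $e_1$ first projects to $D_n/N_n=\fS/E^q$ and then puts $u=0$. They agree on $\fS$. By \eqref{eq:valuation} we have $e_0(N_n)\subseteq(p^{q-1})$, so they agree on $D_{n,1}$. On the other hand, $e_0(c')=-1$, while $E^q/p\in N_n$ gives $e_1(c')=-1\pm p^{q-1}$. With $\eta=e_1(c')/e_0(c')$, it follows that
\begin{equation}\label{eq:ratio}
e_0(z_j)e_1(z_j)^{-1}=x_j(1)\nu(\eta)x_j(-1)=x_j(\pm h_ip^{q-1})\,\nu(\eta).
\end{equation}

Let $\fh_{j,m}$ be the weight spaces of $\mu$ on $\fh_j$. Let $\mathfrak l$ be the image of $\bigoplus_mp^{\max(-m,0)}\fh_{j,m}$ in $\fh_j/p^q$. We claim that $e_0(z_j)$ and $e_1(z_j)$ both stabilize $\mathfrak l$.

By \eqref{eq:z} we have $\Phi(z)\in G(D)$. So $\mu(p)z(0)\mu(p)^{-1}\in G(W)$, which gives the claim for $e_0(z_j)$. As $z$ is filtered, the block of $\Ad(z_j)$ from weight $m'$ to weight $m<m'$ is divisible by $E^{m'-m}$ in $\BB^+$. Its image in $\fS/E^q$ is then divisible by $E^{m'-m}$ as well, because each $\fS/E^r$ is $p$-torsion-free. This gives the claim for $e_1(z_j)$.

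So the element \eqref{eq:ratio} stabilizes $\mathfrak l$. As $H_j$ is adjoint, the Lie algebra of its maximal torus contains an element $\xi$ with $\theta_j(\xi)=1$, and $\xi\in\mathfrak l$. The image of $\xi$ under \eqref{eq:ratio} has component $\pm h_ip^{q-1}\neq0$ in the root space of $-\theta_j$. But $\mathfrak l$ has no component in that root space, since $h_j\geqslant q$. This is a contradiction. \qed

\begin{rem}\label{rem:exotic}
In Theorem \ref{thm:optimal} one cannot always take $\mu'=\mu$. Let $p\geqslant3$ and $G=\Res_{W(\mathbb F_{p^3})/\Z_p}\GL_2$, so that $J=\Z/3$ and $\sigma j=j+1$. Take $\mu=((p,0),(p,0),(0,0))$. Then $(q_0,q_1,q_2)=(p^2,p,p)$ and $h_1=q_1$, so \eqref{eq:FL} fails.

Nevertheless, the proofs of Propositions \ref{prop:fixed} and \ref{prop:sd} and of Theorem \ref{thm:Dcrys} apply with $\cG$ replaced by $\cG(\bb)$, where $b_1=1$ and the other entries are $0$. There are three points to check. First, $\bb'\geqslant\bb$, and the increments around the orbit sum to $p^2-p-2>0$. Second, $(\sigma\mu)(c)\in\cG(\bb)$, because $c^p\in D_{1,1}$. Third, each isomorphism $z$ to which Lemma \ref{lem:regular} is applied in those proofs lies in $\cG(\bb)$. Indeed, $\Phi(z)_1\in H_1(D_{1,1})$ by Remark \ref{rem:factor}. This gives strong divisibility in the component $1$, and the equation for $z$ in that component then gives $z_1\in H_1(D_{1,1})$.

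As $h_j\leqslant q_j$ for all $j$, the functor $\RX$ is an equivalence too, and so is $\Tet$ over $\Spf(W)$ by \ref{R2}. In particular, $\mu$ is not bad.
\end{rem}

\subsection{Objects with coefficients}\label{ss:coefficients}
\begin{proof}[Proof of Corollary \ref{cori}]
For the first claim, let $k$ and $\fX$ be arbitrary again. We may assume that $\fX$ is connected. In each of the four categories, an object with $\cO$-action and $\cO$-rank $n$ is the same as a $G$-object for $G=\Res_{\cO/\Z_p}\GL_n$. If its $\tau$-weights lie in $[0,h_\tau]$, then its type $\mu$ satisfies $h_\tau(\mu)\leqslant h_\tau$, and so is Fontaine--Laffaille. By Theorem \ref{thm:main}, the three functors are equivalences on underlying groupoids.

The functors are additive, and a morphism $f\colon x\to y$ is an entry of the automorphism $\left(\begin{smallmatrix}1&0\\f&1\end{smallmatrix}\right)$ of $x\oplus y$. So they are fully faithful.

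For the converse, apply Theorem \ref{thm:optimal} (b) with $n=2$. Its proof prescribes only the numbers $h'_\tau=h_\tau(\mu')\leqslant h_\tau$, so we may take $\mu'_\tau=(h'_\tau,0)$.
\end{proof}

\begin{thebibliography}{DLMS24}

\bibitem[Ber96]{Ber96} P.~Berthelot, $\mathcal D$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau fini, Ann. Sci. \'Ecole Norm. Sup. (4) 29 (1996), 185--272.

\bibitem[BL20]{BL20} J.~Booher and B.~Levin, $G$-valued crystalline deformation rings in the Fontaine--Laffaille range, 2020, arXiv:2010.02328.

\bibitem[BP20]{BP20} O.~B\"ultel and G.~Pappas, $(G,\mu)$-displays and Rapoport--Zink spaces, J. Inst. Math. Jussieu 19 (2020), 1211--1257.

\bibitem[BS22]{BS22} B.~Bhatt and P.~Scholze, Prisms and prismatic cohomology, Ann. of Math. (2) 196 (2022), 1135--1275.

\bibitem[BS23]{BS23} B.~Bhatt and P.~Scholze, Prismatic $F$-crystals and crystalline Galois representations, Camb. J. Math. 11 (2023), 507--562.

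\bibitem[CL09]{CL09} X.~Caruso and T.~Liu, Quasi-semi-stable representations, Bull. Soc. Math. France 137 (2009), 185--223.

\bibitem[CS79]{CS79} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, Fibr\'es quadratiques et composantes connexes r\'eelles, Math. Ann. 244 (1979), 105--134.

\bibitem[DLMS24]{DLMS24} H.~Du, T.~Liu, Y.~S.~Moon and K.~Shimizu, Completed prismatic $F$-crystals and crystalline $\Z_p$-local systems, Compos. Math. 160 (2024), 1101--1166.

\bibitem[Fal89]{Fal89} G.~Faltings, Crystalline cohomology and $p$-adic Galois-representations, in Algebraic analysis, geometry, and number theory, 25--80, Johns Hopkins Univ. Press, 1989.

\bibitem[FL82]{FL82} J.-M.~Fontaine and G.~Laffaille, Construction de repr\'esentations $p$-adiques, Ann. Sci. \'Ecole Norm. Sup. (4) 15 (1982), 547--608.

\bibitem[GLS14]{GLS14} T.~Gee, T.~Liu and D.~Savitt, The Buzzard--Diamond--Jarvis conjecture for unitary groups, J. Amer. Math. Soc. 27 (2014), 389--435.

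\bibitem[GR24]{GR24} H.~Guo and E.~Reinecke, A prismatic approach to crystalline local systems, Invent. Math. 236 (2024), 17--164.

\bibitem[Hok24]{Hok24} C.~Hokaj, Fontaine--Laffaille theory over power series rings, 2024, arXiv:2407.21327.

\bibitem[IKY23]{IKY23} N.~Imai, H.~Kato and A.~Youcis, The prismatic realization functor for Shimura varieties of abelian type, 2023, arXiv:2310.08472v5.

\bibitem[IKY25]{IKY25} N.~Imai, H.~Kato and A.~Youcis, An integral analogue of Fontaine's crystalline functor, 2025, arXiv:2504.16282.

\bibitem[IKY26]{IKY26} N.~Imai, H.~Kato and A.~Youcis, A Tannakian framework for prismatic $F$-crystals, Forum Math. Sigma 14 (2026), Paper No. e100.

\bibitem[Kis06]{Kis06} M.~Kisin, Crystalline representations and $F$-crystals, in Algebraic geometry and number theory, Progr. Math. 253, 459--496, Birkh\"auser, 2006.

\bibitem[Lau21]{Lau21} E.~Lau, Higher frames and $G$-displays, Algebra Number Theory 15 (2021), 2315--2355.

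\bibitem[LM20]{LM20} T.~Liu and Y.~S.~Moon, Relative crystalline representations and $p$-divisible groups in the small ramification case, Algebra Number Theory 14 (2020), 2773--2789.

\bibitem[PY26]{PY26} D.~Pham and S.~Yin, On some new cases of the Breuil--M\'ezard conjecture for $\check G$-crystalline representations, 2026, arXiv:2612.15926.

\bibitem[Tsu20]{Tsu20} T.~Tsuji, Crystalline $\Z_p$-representations and $A_{\mathrm{inf}}$-representations with Frobenius, in $p$-adic Hodge theory, 161--319, Springer, 2020.

\bibitem[TVX26]{TVX26} G.~Terentiuk, V.~Vologodsky and Y.~Xu, Prismatic $F$-gauges and Fontaine--Laffaille modules, Compos. Math. 162 (2026), 277--326.

\bibitem[VZ10]{VZ10} A.~Vasiu and T.~Zink, Purity results for $p$-divisible groups and abelian schemes over regular bases of mixed characteristic, Doc. Math. 15 (2010), 571--599.

\bibitem[W\"ur23]{Wur23} M.~W\"urthen, Divided prismatic Frobenius crystals of small height and the category $\mathcal{MF}$, 2023, arXiv:2305.06081.

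\end{thebibliography}
\end{document}
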